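\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}.}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Sojourn times of Gaussian processes with trend as ruin problems}
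\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any Gaussian process with continuous sample paths, $f$ any
continuous trend, and $L=\int\I(X(t)>f(t))\,\mu(\mathrm dt)$ the sojourn
time with respect to a measure $\mu$. We prove that
\[
\pk{L>Cx}\le \pk{\sup_S\int (X-f)\td\nu_S>0}\le \pk{L>x}
\]
whenever the last probability is at most $1/3$. Here $C$ is a universal
constant, $S$ runs over the compact sets with $\mu(S)>Cx$, and $\nu_S$ is
a deterministic probability measure on $S$. Thus, up to a universal
change of the time scale, every sojourn probability is a ruin probability
of a Gaussian process. The barrier is unchanged and no regularity of the
covariance is required. The result holds for all log-concave processes.
We also prove a comparison inequality with optimal constants and a
majorizing measure theorem for sojourn times. The applications concern
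Berman constants, correlation inequalities and order statistics.
\end{abstract}

\section{Introduction}

Let $X(t)$, $t\ge0$, be a Gaussian process with continuous trajectories,
write $\I_u(y)=\I(y>u)$, and for $T\in(0,\infty]$ consider
\begin{equation}\label{pT}
p_T(u,x)=\pk{\int_0^T\I_u(X(t)-ct)\td t>x},\qquad x\ge0 .
\end{equation}
For $x=0$ this is the classical ruin probability. For $x>0$ it is the
probability of cumulative Parisian ruin, see \cite{GR}.

Explicit formulas for \eqref{pT} are known for Brownian motion and in very
few other cases. The study of other Gaussian processes goes back to Berman
\cite{Berman82,Berman92}. D\c{e}bicki, Liu and Michna \cite{DLM} found the
exact asymptotics of $p_T(u,x/v(u))$, as $u\to\infty$, for classes of
processes with stationary increments and of self-similar processes, where
$1/v(u)$ is the typical length of a high excursion. Related results for
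other processes and for fields are given in \cite{DHPM,DHLM,Nov,ISN}. All
these results are asymptotic, and all require a local scaling of the
covariance.

For $x=0$ there is also a theory that applies to every Gaussian process at
every level. It includes the majorizing measure theorem \cite{Tal87}, the
dilation inequality \cite{LO} and the correlation inequality \cite{Royen}.
It is available because the paths that avoid ruin form a convex set. For
$x>0$ convexity is lost. The event in \eqref{pT} reads
\begin{equation}\label{maxmin}
\sup_{S}\ \min_{t\in S}\,(X(t)-ct)>u ,
\end{equation}
with $S$ running over the compact sets of length greater than $x$, and
neither this event nor its complement is convex.

In this paper we remove this obstacle for all Gaussian processes and all
trends. Theorem \ref{TH1} shows that the minimum in \eqref{maxmin} can be
replaced by an average with \emph{deterministic} weights, at the sole cost
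of multiplying $x$ by a universal constant. The level and the trend are
unchanged, and no constant appears in front of the probability. Keeping
the level is essential in the tail, where a constant factor in the level
changes even the logarithmic asymptotics. Theorem \ref{TH2} gives a
variant with small explicit constants and a sharp comparison inequality.
Theorem \ref{TH3} determines, up to universal constants, the level at which
the sojourn time of an arbitrary centered Gaussian process exceeds $x$ with
a given probability $p$. It extends the majorizing measure theorem from
$x=0$ to all $x$.

The closest earlier work concerns Talagrand's convexity problem, which was
solved by Hua, Song and Tudose \cite{HST}. In the form given by Mazhar
\cite{Maz} and Ercan \cite{Erc}, the threefold sum of a set of Gaussian
measure above $2/3$ contains a convex set of measure $1/2$. For sojourn
times of centered processes this gives a convex event of probability $1/2$
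after the barrier has been multiplied by three. That would suffice for
Theorem \ref{TH3}, but it does not describe the tail at the original
barrier. From \cite{HST} we take the idea of splitting the space into
log-concave pieces with prescribed barycenters. The convex program in Lemma
\ref{cells} is close to that of \cite{Maz} and to the convex approximations
of chance constraints in \cite{NS}. The constant $e$ in Theorem \ref{TH2}
is classical in dimension one \cite{Pin}, and a related threshold $1/e$ for
log-concave measures appears in \cite{Erc}. For a single set $S$, the
passage from a minimum to an optimal average underlies the theory of high
minima, see \cite{AMS,HN}. The main new steps here are a stability estimate
in each piece (Lemma \ref{onescale}) and a summation over scales in which
gains of probability accumulate and losses do not.

Outline of the paper: Section \ref{s.main} states the main results and
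Section \ref{s.appl} their applications. Section \ref{s.lemmas} contains
the lemmas, Section \ref{s.proofs} the proofs of the theorems and
corollaries, and the Appendix an approximation argument.

\section{Main results}\label{s.main}

Let $E$ be a locally compact separable metric space, for instance an
interval, $\R^d$ or a countable set, and let $\mu$ be a $\sigma$-finite
Borel measure on $E$. We equip the space $C(E)$ of continuous functions
with the topology of locally uniform convergence and put
\[
L(z)=\int_E\I_0(z(t))\,\mu(\mathrm dt),\qquad z\in C(E).
\]
By Fatou's lemma the sets $\{L\le x\}$ are closed. Clearly
\begin{equation}\label{subadd}
L(\lambda_1z_1+\dots+\lambda_mz_m)\le L(z_1)+\dots+L(z_m),
\qquad \lambda_1,\dots,\lambda_m\ge0 .
\end{equation}
Let $\CC_x$ be the family of compact sets $S\subset E$ with $\mu(S)>x$. A
\emph{weighting} of $\CC_x$ is a family $\nu=(\nu_S)_{S\in\CC_x}$, where
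$\nu_S$ is a probability measure on $S$. It defines the convex, lower
semicontinuous functional
\[
R_\nu(z)=\sup_{S\in\CC_x}\int_S z\td\nu_S,\qquad \sup\emptyset=-\infty .
\]
Open subsets of $E$ are $\sigma$-compact. Hence $L(z)>x$ if and only if
$\min_Sz>0$ for some $S\in\CC_x$, and for every weighting of $\CC_x$
\begin{equation}\label{easy}
L(z)>x\quad\Longrightarrow\quad R_\nu(z)>0 .
\end{equation}

We call a process $Y(t)$, $t\in E$, \emph{log-concave} if it has continuous
trajectories and its finite-dimensional distributions are log-concave in
the sense of \cite{Borell74}, degenerate ones being allowed. The main
example is $Y=X-f$, with $X$ a continuous Gaussian process and $f\in C(E)$.
In that case $R_\nu(Y)$ is the supremum of a Gaussian process with trend,
indexed by $\CC_x$.

\begin{theo}\label{TH1}
There is a universal constant $C$ such that for every $(E,\mu)$, every
log-concave process $Y$ and every $x\ge0$ there is a weighting $\nu$ of
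$\CC_{Cx}$ with the following properties.\\
i) If $\pk{L(Y)>x}\le1/3$, then
\begin{equation}\label{main}
\pk{L(Y)>Cx}\le\pk{R_\nu(Y)>0}\le\pk{L(Y)>x}.
\end{equation}
ii) If $\pk{L(Y)>x}>1/3$, then
\[
\pk{L(Y)\le x}^4\le\pk{R_\nu(Y)\le0}\le\pk{L(Y)\le Cx}.
\]
\end{theo}

\begin{remark}\rm
i) In geometric terms, \eqref{main} says that $\{L\le Cx\}$ contains a
closed convex set which is at least as probable as $\{L\le x\}$.\\
ii) A change of the time scale cannot be avoided: necessarily $C\ge2$.
Indeed, let $Y$ consist of $n$ independent $N(0,1)$ variables, let $\mu$ be
the counting measure, and let $x=sn$ with $1/2<s<1/C$. Then
$\pk{L(Y)>x}\to0$, whereas $E\in\CC_{Cx}$ and so $\pk{R_\nu(Y)>0}\ge1/2$.
The value of $C$ given by our proof is very large.
\end{remark}

If a factor in front of the probability is allowed, the constants become
small. Put
\[
\kappa_\theta=\frac{1-\theta}{e^{-1}-\theta},\qquad 0<\theta<e^{-1}.
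\]
For example $\kappa_{1/4}<7$, and $\kappa_\theta\to e$ as $\theta\to0$.

\begin{theo}\label{TH2}
Let $Y$ be a log-concave process, $x\ge0$ and $0<\theta<1/e$.\\
i) There is a weighting $\nu$ of $\CC_x$ such that
\[
\pk{L(Y)>x}\le\pk{R_\nu(Y)>0}\le\kappa_\theta\,\pk{L(Y)>\theta x}.
\]
ii) Let $Y'$ be any process with continuous trajectories such that
\begin{equation}\label{icx}
\E\phi(Y'(t_1),\dots,Y'(t_n))\le\E\phi(Y(t_1),\dots,Y(t_n))
\end{equation}
for all $n$, all $t_i\in E$ and all convex, coordinatewise non-decreasing
$\phi\ge0$. Then
\begin{equation}\label{comp}
\pk{L(Y')>x}\le\kappa_\theta\,\pk{L(Y)>\theta x}.
\end{equation}
Even for Gaussian $Y$, no inequality of the form \eqref{comp} holds with
$\theta>1/e$, and none holds with a factor smaller than $e$.
\end{theo}

Next we describe sojourn times through the covariance alone. Let $X$ be a
centered Gaussian process on $E$ with continuous trajectories. A positive
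continuous barrier $f$ is covered by passing to $X/f$, so we consider
\[
L_u=\mu\{t:|X(t)|>u\},\qquad
q_p(x)=\inf\{u>0:\pk{L_u>x}\le p\}.
\]
The one-sided sojourn time $L_u^+=\mu\{t:X(t)>u\}$ is equivalent to $L_u$
for our purposes, since $L_u^+\le L_u$ and
$\pk{L_u>2x}\le2\pk{L_u^+>x}$.

Let $\HH$ be the closed linear span of the variables $X(t)$ in
$L^2(\mathbb P)$, with norm $\|\cdot\|$ and distance $d$. A sequence of
non-empty sets $T_n\subset\{X(t):t\in E\}\cup\{0\}$ is \emph{admissible} if
$T_0=\{0\}$ and $\#T_n\le2^{2^n}$. For such a sequence let
\[
k_u(t)=\sup\Big\{k\ge0:\ \sum_{0\le n<k}2^{n/2}d(X(t),T_n)\le u\Big\}
\in\{0,1,\dots,\infty\}.
\]
This is the depth to which $X(t)$ can be chained with budget $u$. Define
\[
\SSS(u)=\inf_{(T_n)}\int_E2^{-2^{k_u(t)}}\mu(\mathrm dt),\qquad
\Gamma(x)=\inf\{u>0:\SSS(u)\le x\},
\]
where the first infimum is over admissible sequences. Finally, with
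$h_\eta(t)=\E[\eta X(t)]$ for $\eta\in\HH$, set
\[
\sigma_*(x)=\inf\big\{u\ge0:\ \mu\{|h_\eta|>u\}\le x
\text{ whenever }\|\eta\|\le1\big\}.
\]
In all these definitions $\inf\emptyset=\infty$.

\begin{theo}\label{TH3}
There is a universal constant $C_1$ such that for every centered Gaussian
process with continuous trajectories, every $\mu$, every $x\ge0$ and every
$0<p\le1/3$
\begin{equation}\label{mmt}
\frac1{C_1}\,q_p(C_1x)\le\Gamma(x)+\sigma_*(x)\sqrt{\log(1/p)}
\le C_1\,q_p(x/C_1).
\end{equation}
\end{theo}

For $x=0$ and $\mu$ of full support, $q_p(0)$ is a quantile of $\sup|X|$,
and \eqref{mmt} is a form of the majorizing measure theorem. That theorem
is used in the proof. Other truncations of the chaining functional have
been used before, see \cite{PZ} and the references there.

\section{Applications}\label{s.appl}

\subsection{Linear trend and Berman constants}
Take $Y(t)=X(t)-ct-u$ and the Lebesgue measure in Theorem \ref{TH1}. For
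every continuous Gaussian process and all $u,c,T,x$ with $p_T(u,x)\le1/3$
we obtain a weighting such that
\[
p_T(u,Cx)\le
\pk{\sup_{S\in\CC_{Cx}}\Big(\int X\td\nu_S-c\int t\,\nu_S(\mathrm dt)\Big)>u}
\le p_T(u,x).
\]
Moreover, by \eqref{comp} the asymptotics of \cite{DLM} give upper bounds,
at the same level, for every process that is dominated by $X$ in the sense
of \eqref{icx}.

The constants in these asymptotics are built from
\[
\B(x,E)=\int_\R\pk{\int_E\I_0(W(t)+z)\td t>x}e^{-z}\td z ,
\]
where $E$ is a compact interval and $W$ is a continuous Gaussian process
with trend. For $x=0$ one has $\B(0,E)=\E\exp(\sup_EW)$, which leads to the
Pickands and Piterbarg constants. The Berman constants turn out to be of
the same type, uniformly in $x$, $E$ and $W$. Let
\[
\mathcal P(x,E)=\inf_\nu\ \E\exp\Big(\sup_{S\in\CC_x}\int W\td\nu_S\Big),
\]
with the infimum taken over all weightings of $\CC_x$.

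\begin{korr}\label{C1}
For all $x\ge0$ we have $\mathcal P(Cx,E)\le\B(x,E)\le\mathcal P(x,E)$.
\end{korr}

\subsection{Correlation and dilation inequalities}
Since nothing is lost in \eqref{main}, sharp inequalities for convex sets
pass to sojourn times. We write $\Psi$ for the tail of the $N(0,1)$
distribution.

\begin{korr}\label{C2}
Let $X_1,\dots,X_m$ be jointly Gaussian, centered processes on $E$ with
continuous trajectories. Let $f_i\in C(E)$ be non-negative and suppose that
$L^{(i)}=\mu\{|X_i|>f_i\}$ satisfies $\pk{L^{(i)}>x_i}\le1/3$ for all
$i$.\\
i) Whatever the dependence between the processes and their number $m$,
\[
\pk{L^{(i)}\le2Cx_i\text{ for all }i\le m}\ge\prod_{i=1}^m\pk{L^{(i)}\le x_i}.
\]
ii) If $\pk{L^{(1)}>x_1}\le2\Psi(s)$, then for all $\lambda\ge1$
\[
\pk{\mu\{|X_1|>\lambda f_1\}>2Cx_1}\le2\Psi(\lambda s).
\]
\end{korr}

\subsection{Finite sojourns and order statistics}
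The following is the analogue, for sojourn times, of Talagrand's
characterization of bounded Gaussian processes.

\begin{korr}\label{C3}
In the setting of Theorem \ref{TH3}, the event that $L_u<\infty$ for some
$u$ has probability $1$ if $\SSS(u)<\infty$ for some $u$, and probability
$0$ otherwise.
\end{korr}

For $E=\{1,\dots,n\}$ with the counting measure, $q_p(k-1/2)$ is the
$(1-p)$-quantile of the $k$-th largest of $|X(1)|,\dots,|X(n)|$. Two-sided
estimates of such order statistics are known for independent coordinates
\cite{GLSW} and for uncorrelated log-concave ones \cite{LS}, and a
comparison with the independent case is proved in \cite{LT}. Theorem
\ref{TH3} gives two-sided estimates for Gaussian vectors with an arbitrary
covariance, up to universal constants in the value and in the rank.

\section{Technical lemmas}\label{s.lemmas}

Log-concavity is preserved by affine maps, by products and by conditioning
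on convex sets \cite{Borell74}. We also need the following known facts, see
\cite[Lemmas 5.4 and 5.5, Theorem 5.14]{LV} and \cite[Theorem 2]{KS}. The
first bound is Gr\"unbaum's inequality.

\begin{lem}\label{facts}
i) If a real random variable $V$ has a log-concave density, then
$\pk{V>\E V}\ge1/e$, $\pk{V<\E V}\ge1/e$, and the density is bounded by
$(\operatorname{Var}V)^{-1/2}$.\\
ii) There are $r\in(0,1)$ and $A\ge1$ such that every log-concave density
$g$ on $\R^2$ with mean zero and identity covariance satisfies $g\ge r$ on
$[-r,r]^2$ and $g(z)\le Ae^{-r|z|}$ on $\R^2$.
\end{lem}

We shall use twice that a random variable $M$ with values in $[0,1]$
satisfies
\begin{equation}\label{revM}
\pk{M>\theta}\ge\frac{\E M-\theta}{1-\theta},\qquad 0<\theta<1 .
\end{equation}
From now on $\beta=r^5/(4A)$. Note that $\beta<1/4$.

\begin{lem}\label{planar}
Let $(U,V)$ have a log-concave density on $\R^2$, with $\E U=0$ and
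$\E V\ge0$. If $h>0$ and $\pk{-h<U\le0}\le\beta\,\pk{U>0,V\le0}$, then
\[
\pk{V>0\mid -h<U\le0}\ge\beta .
\]
\end{lem}

\pf{Lemma \ref{planar}}
After multiplying $U,h$ and $V$ by positive constants we may write
$V=\alpha U+W+m$, where $(U,W)$ has mean zero and identity covariance and
$m\ge0$. Put $a=\pk{U>0,V\le0}$. If $\alpha>0$, then on this event $(U,W)$
lies in the sector $\{U>0,W\le-\alpha U\}$, whose angle is at most
$1/\alpha$. Integrating the upper bound of Lemma \ref{facts} ii) we get
$\alpha^+a\le A/r^2$. By the lower bound,
\[
2r^2\min(h,r)\le\pk{-h<U\le0}\le\beta a<2r^3 .
\]
Hence $h<r$ and $h\le\beta a/(2r^2)$, so that
$\alpha^+h\le\beta A/(2r^4)<r/2$. Therefore $V>0$ on the rectangle
$\{-h<U\le0,\ r/2<W\le r\}$, which has probability at least $r^2h/2$.
Since $\pk{-h<U\le0}\le h$, the conditional probability is at least
$r^2/2\ge\beta$.
\QED

In the next two lemmas $E=\{1,\dots,n\}$, so that $C(E)=\R^n$, and $Z$ is a
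random vector with a strictly positive log-concave density on $\R^n$. Fix
$y>0$, $\ve\in(0,1)$ and \emph{distinct} numbers $b_S\in(1,1+\ve)$,
$S\in\CC_y$. Given vectors $w_S\in[0,\infty)^n$ that vanish outside $S$,
define
\[
\phi(z)=\max\Big(0,\ \max_{S\in\CC_y}\big(b_S+\ip{w_S}{z}\big)\Big),
\qquad D_S=\{z:\phi(z)=b_S+\ip{w_S}{z}\}.
\]
The function $\phi$ is convex and non-decreasing. Taking $S=\{t:z_t>0\}$ we
see that
\begin{equation}\label{phi1}
\phi>1\quad\text{on }\{L>y\}.
\end{equation}
The cells $D_S$ are convex and cover $\{\phi>0\}$. The affine functions in
the definition of $\phi$ take distinct values at the origin, so the maximum
is attained only once for almost every $z$. In particular, distinct cells
intersect in null sets.

\begin{lem}\label{cells}
The vectors $w_S$ can be chosen so that for all $S\in\CC_y$
\begin{equation}\label{KKT}
\E[Z_t;\,Z\in D_S]\ge0\ \ (t\in S),\qquad
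\E[\ip{w_S}{Z};\,Z\in D_S]=0 .
\end{equation}
For this choice and every $0<\theta<1/e$,
\begin{equation}\label{Ephi}
\E\phi(Z)\le(1+\ve)\,\kappa_\theta\,\pk{L(Z)>\theta y}.
\end{equation}
\end{lem}

\pf{Lemma \ref{cells}}
We minimize $F(w)=\E\phi(Z)$ over the allowed $w=(w_S)$. The function $F$
is continuous. As $Z$ has a positive density,
$F(w)\ge\E\ip{w_S}{Z}^+\ge\delta|w_S|$ for some $\delta>0$ and all $S$, so
a minimizer exists. The maximum defining $\phi(Z)$ is almost surely
attained only once, and dominated convergence gives
$\partial F/\partial w_{S,t}=\E[Z_t;Z\in D_S]$. At the minimizer this
derivative is non-negative, and it vanishes if $w_{S,t}>0$. This is
\eqref{KKT}. Consequently
\[
\E\phi(Z)=\sum_Sb_S\,\pk{Z\in D_S}\le(1+\ve)\sum_S\pk{Z\in D_S}.
\]
Let $\pk{Z\in D_S}>0$. Given $Z\in D_S$, each $Z_t$ with $t\in S$ has a
log-concave density and a non-negative mean. It is therefore positive with
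probability at least $1/e$. Applying \eqref{revM} to
$M=\mu\{t\in S:Z_t>0\}/\mu(S)$, we get
\[
\pk{L(Z)>\theta y\mid Z\in D_S}\ge1/\kappa_\theta .
\]
Summation over $S$ gives \eqref{Ephi}.
\QED

The next lemma is the key estimate. It bounds the mass of paths with a
short sojourn that a certain convex set misses by the mass of paths with a
sojourn of order $y$ that the same set contains.

\begin{lem}\label{onescale}
Suppose that $\pk{L(Z)>y/100}\le0.34$. For every $\delta>0$ there is a
non-empty closed convex set $K\subset\{L\le y\}$ such that
\[
\pk{Z\notin K,\ L(Z)\le y/4}\le
\frac4{\beta^2}\,\pk{Z\in K,\ L(Z)>\beta y/4}+\delta .
\]
\end{lem}

\pf{Lemma \ref{onescale}}
If $\CC_y$ is empty, take $K=\R^n$. Otherwise let $\ve\le0.01$, take $w$
from Lemma \ref{cells}, and put $U_S=\ip{w_S}{Z}$. By \eqref{Ephi} with
$\theta=0.01$,
\[
1+\ip{w_S}{\E Z}\le\E\phi(Z)<0.96 .
\]
Hence $|w_S|\,|\E Z|\ge0.04$, and the variances of the $U_S$ are bounded
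below independently of $\ve$. By Lemma \ref{facts} i), the event
$N=\bigcup_S\{|U_S|\le\ve\}$ satisfies $\pk N\to0$ as $\ve\to0$. Define
\[
K=\{z:\ip{w_S}{z}\le0\text{ for all }S\in\CC_y\}.
\]
Since no $w_S$ vanishes, $K\subset\{L\le y\}$. If $Z\notin K$, then
$\phi(Z)>1$, so $Z$ lies in some cell. Outside $N$ and for $Z\in D_S$ we
have $Z\in K$ if and only if $U_S\le0$, because $U_S<-\ve$ forces
$\phi(Z)<1$. It is therefore enough to prove, for every cell of positive
probability, with $P_S=\pk{\,\cdot\mid Z\in D_S}$, that
\begin{equation}\label{incell}
P_S\big(U_S>0,\ L(Z)\le y/4\big)\le
\frac4{\beta^2}\,P_S\big(U_S\le0,\ L(Z)>\beta y/4\big).
\end{equation}
Indeed, summing over the cells then gives the claim with the error term
$(1+4/\beta^2)\pk N$.

For $t\in S$ put $a_t=P_S(U_S>0,Z_t\le0)$. Let $a$ be a median of
$t\mapsto a_t$ with respect to $\mu$ restricted to $S$. Then both
\[
S'=\{t\in S:a_t\le a\}\quad\text{and}\quad S''=\{t\in S:a_t\ge a\}
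\]
have measure at least $\mu(S)/2>y/2$.

\step{Upper bound of the left side}
If $L(Z)\le y/4$, then $\mu\{t\in S':Z_t\le0\}\ge\mu(S')/2$. By Markov's
inequality the left side of \eqref{incell} is at most
\[
\frac2{\mu(S')}\int_{S'}a_t\,\mu(\mathrm dt)\le2a .
\]
In particular we may assume that $a>0$.

\step{Lower bound of the right side}
Under $P_S$ the variable $U_S$ has a log-concave density, and its mean is
zero by \eqref{KKT}. As $\beta a<1/e$, there is $h>0$ for which the strip
$\Sigma=\{-h<U_S\le0\}$ satisfies $P_S(\Sigma)=\beta a$. Let $t\in S''$.
Since $a_t>0$, the vector $w_S$ is not a multiple of the $t$-th basis
vector. Thus $(U_S,Z_t)$ has a log-concave density on $\R^2$ under $P_S$.
By \eqref{KKT} and Lemma \ref{planar}, $P_S(Z_t>0\mid\Sigma)\ge\beta$.
Now \eqref{revM} gives
\[
P_S\big(\mu\{t\in S'':Z_t>0\}>\beta\mu(S'')/2\ \big|\ \Sigma\big)\ge\beta/2 .
\]
Hence $P_S(U_S\le0,\ L(Z)>\beta y/4)\ge\beta^2a/2$, and \eqref{incell}
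follows.
\QED

The last lemma reduces the general case to the finite one. Its proof is
given in the Appendix.

\begin{lem}\label{approx}
Let $Y$ be a log-concave process on $E$, let $Y'$ be a process with
continuous trajectories, and let $G_1,G_2,\dots$ be independent $N(0,1)$
variables, independent of $Y$ and $Y'$. There are points $t_i\in E$,
numbers $\ve_n>0$ and finite measures on $\{1,\dots,n\}$, with sojourn
functionals $L_n$, such that the vectors
\[
Z^n=\big(Y(t_i)-\ve_n+\ve_n^2G_i\big)_{i\le n},\qquad
Z'^n=\big(Y'(t_i)-\ve_n+\ve_n^2G_i\big)_{i\le n}
\]
have the following properties.\\
i) $L_n(Z^n)\to L(Y)$ and $L_n(Z'^n)\to L(Y')$ in probability, in
$[0,\infty]$.\\
ii) If $K_n\subset\{L_n\le y_n\}$ are closed convex sets and
$y_n\to y<\infty$, then there is a closed convex set $K\subset\{L\le y\}$
with
\[
\pk{Y\in K}\ge\limsup_{n\to\infty}\pk{Z^n\in K_n}.
\]
\end{lem}

Each $Z^n$ has a strictly positive log-concave density. By i) and a
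diagonal argument, for every $x\ge0$ there are $x_n>x$ such that
\begin{equation}\label{xn}
x_n\to x,\qquad\limsup_{n\to\infty}\pk{L_n(Z^n)>x_n}\le\pk{L(Y)>x}.
\end{equation}

\section{Proofs}\label{s.proofs}

Below, $\Q,\Q_1,\Q_2$ stand for positive universal constants. The value of
$\Q$ may change between occurrences.

\pf{Theorem \ref{TH1}}
We first construct a convex set and then turn it into a weighting.

\step{The finite case}
Let $Z$ be as in Section \ref{s.lemmas}, let $x,\delta>0$, and suppose that
$\pk{L(Z)>x}\le0.34$. Put
\[
m=\lceil4/\beta^2\rceil,\qquad y_j=100\,(4/\beta)^jx,\qquad
C_0=100\sum_{j=1}^m(4/\beta)^j .
\]
For $1\le j\le m$ let $K_j$ be the set given by Lemma \ref{onescale} for
$y=y_j$. Let $K$ be the closed convex hull of $K_1\cup\dots\cup K_m$. A
point of the convex hull is a convex combination of one point from each
$K_j$. Hence $K\subset\{L\le C_0x\}$ by \eqref{subadd}.

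Write $D=\{L\le x\}$ and $F_j=K_j\cap\{L>y_{j-1}\}$. Since
$F_j\subset\{y_{j-1}<L\le y_j\}$, the sets $F_j$ are disjoint subsets of
$K\setminus D$. On the other hand, $D\setminus K\subset D\setminus K_j$ for
every $j$. As $x\le y_j/4$ and $\beta y_j/4=y_{j-1}$, Lemma \ref{onescale}
gives
\begin{align*}
\pk{Z\in D\setminus K}&\le\frac1m\sum_{j=1}^m\pk{Z\in D\setminus K_j}\\
&\le\frac4{\beta^2m}\sum_{j=1}^m\pk{Z\in F_j}+\delta
\le\pk{Z\in K\setminus D}+\delta .
\end{align*}
Thus $\pk{Z\in K}\ge\pk{L(Z)\le x}-\delta$.

\step{Case i)}
Take $x_n$ as in \eqref{xn}. For large $n$ the finite case applies to $Z^n$
and $x_n$, with $\delta=1/n$. By Lemma \ref{approx} ii) there is a closed
convex set $K\subset C(E)$ with
\begin{equation}\label{core}
K\subset\{L\le C_0x\},\qquad\pk{Y\in K}\ge\pk{L(Y)\le x}.
\end{equation}

\step{Case ii)}
Put $p=\pk{L(Y)\le x}<2/3$. We look for a closed convex set
$K\subset\{L\le7C_0x\}$ with $\pk{Y\in K}\ge p^4$. If $x=0$, the convex set
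$\{L=0\}$ will do, and if $p=0$ there is nothing to prove. Otherwise let
$\lambda=x^{-1}\log(1/p)$ and let $\Pi$ be a Poisson process on $E$ with
intensity $\lambda\mu$, independent of $Y$. Put
$K_\Pi=\{z:z\le0\text{ on }\Pi\}$. A fixed $z$ belongs to $K_\Pi$ with
probability $e^{-\lambda L(z)}$, and
\[
\E\Big[e^{-\lambda L(Y)}\big(1-3\,\I(L(Y)>7x)\big)\Big]\ge p^2-3p^7\ge p^2/2 .
\]
So for some countable set $\Pi$
\[
\pk{Y\in K_\Pi}-3\,\pk{Y\in K_\Pi,\ L(Y)>7x}\ge p^2/2 .
\]
The process $Y$ conditioned on $K_\Pi$ is log-concave, because $K_\Pi$ is a
decreasing limit of finite-dimensional convex cylinders. It satisfies the
assumption of case i) with $7x$ in place of $x$. By \eqref{core} there is a
closed convex set $K\subset\{L\le7C_0x\}$ with
\[
\pk{Y\in K}\ge\pk{Y\in K_\Pi,\ L(Y)\le7x}\ge p^2/2\ge p^4 .
\]

\step{From convex sets to weightings}
Let $K\subset\{L\le y\}$ be convex and non-empty, and let $S\in\CC_y$. The
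open convex cone $O=\{z:\min_Sz>0\}$ does not meet $K$. By the Hahn--Banach
theorem there are a non-zero continuous linear functional $\Lambda$ and
$b\in\R$ with $\Lambda\le b$ on $K$ and $\Lambda>b$ on $O$. As $O$ is a
cone, $b\le0$, and $\Lambda(z)\ge0$ whenever $z\ge0$ on $S$. By the Tietze
and Riesz theorems, $\Lambda$ is a positive multiple of a probability
measure $\nu_S$ on $S$. We have thus found a weighting of $\CC_y$ with
\begin{equation}\label{sep}
K\subset\{R_\nu\le0\}.
\end{equation}
Taking $C=7C_0$ and $y=Cx$, and recalling \eqref{easy}, we obtain both
assertions.
\QED

\pf{Theorem \ref{TH2}}
By \eqref{xn}, applied to $\theta x$, there are $y_n>x$ with $y_n\to x$ and
$\limsup_n\pk{L_n(Z^n)>\theta y_n}\le\pk{L(Y)>\theta x}$. Let $\phi_n$ be
given by Lemma \ref{cells} for $Z^n$, $y_n$ and $\ve=1/n$, $n\ge2$. Then
\[
\limsup_{n\to\infty}\E\phi_n(Z^n)\le\kappa_\theta\,\pk{L(Y)>\theta x}.
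\]
The convex set $K_n=\{\phi_n\le1\}$ is contained in $\{L_n\le y_n\}$ by
\eqref{phi1}, and $\pk{Z^n\notin K_n}\le\E\phi_n(Z^n)$. So i) follows from
Lemma \ref{approx} ii), \eqref{sep} and \eqref{easy}. (If the resulting set
$K$ is empty, any weighting will do.) For ii), conditioning on the $G_i$
and using \eqref{phi1} and \eqref{icx}, we get
\[
\pk{L_n(Z'^n)>y_n}\le\E\phi_n(Z'^n)\le\E\phi_n(Z^n).
\]
The lower limit of the left side is at least $\pk{L(Y')>x}$, which proves
\eqref{comp}.

\step{Optimality}
Let $\xi$ be $N(0,1)$, $b>0$ and $b'=\E[\xi\mid\xi>b]$. Put $\xi'=\xi$ if
$\xi\le b$ and $\xi'=b'$ otherwise. Then $\xi'=\E[\xi\mid\xi']$, and
$\pk{\xi'>u}=\Psi(b)$ for $u\in(b,b')$. Since $b'-b\sim1/b$ as
$b\to\infty$, the ratio $\Psi(b)/\Psi(u)$ can be made arbitrarily close to
$e$. Let $(Y,Y')$ consist of $n$ independent copies of $(\xi-u,\xi'-u)$,
and let $\mu$ be the counting measure. Then \eqref{icx} holds by Jensen's
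inequality. The case $n=1$, $x=0$ shows that the factor must be at least
$e$. If $\theta>1/e$, choose $b,u$ and $s$ with $\Psi(u)/\theta<s<\Psi(b)$.
By the law of large numbers, $\pk{L(Y')>sn}\to1$ and
$\pk{L(Y)>\theta sn}\to0$.
\QED

\pf{Theorem \ref{TH3}}
We use three standard results, see \cite{Bog} for the first two and
\cite[Theorem 2.10.1]{Tal21} for the third.
\begin{itemize}
\item[(a)] The Cameron--Martin formula and the Cauchy--Schwarz inequality
give, for Borel sets $D\subset C(E)$,
\[
\pk{X+h_\eta\in D}^2\le e^{\|\eta\|^2}\pk{X\in D}.
\]
\item[(b)] If $\pk{X\in D}\ge1/2$, then with probability at least
$1-\Psi(s)$ we have $X=z+h_\eta$ for some $z\in D$ and $\|\eta\|\le s$.
\item[(c)] If $0\in V\subset\HH$ and $\E\max_{\zeta\in F}\zeta\le w$ for
all finite $F\subset V$, then there are $V_n\subset V$ with $V_0=\{0\}$,
$\#V_n\le2^{2^n}$ and $\sum_n2^{n/2}d(\zeta,V_n)\le\Q w$ for all
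$\zeta\in V$.
\end{itemize}

\step{Upper bound of $q_p$}
Fix an admissible sequence. Let $\Omega_0$ be the event that
$|\zeta-\zeta'|\le4\cdot2^{n/2}\|\zeta-\zeta'\|$ for all $n\ge1$,
$\zeta\in T_n$ and $\zeta'\in T_{n-1}$. Then
\[
\pk{\Omega_0^c}\le\sum_{n\ge1}2^{2^{n+1}}\cdot2e^{-8\cdot2^n}<10^{-4}.
\]
Fix $t$ and a finite $k$ with $1\le k\le k_u(t)$, and let $\pi_n$ be a
point of $T_n$ closest to $X(t)$. On $\Omega_0$
\[
|\pi_{k-1}|\le4\sum_{1\le n<k}2^{n/2}\big(d(X(t),T_n)+d(X(t),T_{n-1})\big)
\le10u .
\]
Moreover $\|X(t)-\pi_{k-1}\|\le u2^{-(k-1)/2}$, so that
$\pk{|X(t)-\pi_{k-1}|>4u}\le2e^{-4\cdot2^k}$. It follows that
\[
\pk{|X(t)|>14u,\ \Omega_0}\le2\cdot2^{-2^{k_u(t)}},
\]
which is trivially true also when $k_u(t)=0$. We integrate over $t$, apply
Markov's inequality and optimize over the sequence. This gives
$\pk{L_{14u}>x'}\le10^{-4}+2\SSS(u)/x'$ for all $x'>0$. Hence
\begin{equation}\label{up}
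\SSS(u)\le x\quad\Longrightarrow\quad\pk{L_{14u}>7x}\le1/3 .
\end{equation}
Let $s=\sqrt{2\log(1/p)}$. Since $\mu\{|h_\eta|>s\sigma_*(x)\}\le x$ for
$\|\eta\|\le s$, we infer from (b) that
$q_p(8x)\le14\,\Gamma(x)+s\,\sigma_*(x)$. This is the first inequality in
\eqref{mmt}.

\step{Upper bound of $\sigma_*$}
Let $0<u<\sigma_*(x)$ and choose $\eta$ with $\|\eta\|=1$ and
$\mu\{|h_\eta|>u\}>x$. Write $X=\eta h_\eta+X'$, where $X'$ is symmetric
and independent of $\eta$. The process $\widetilde X=\eta h_\eta-X'$ has
the law of $X$, and $\max(|X|,|\widetilde X|)\ge|\eta h_\eta|$. If
$|\eta|>s$, one of the two processes therefore exceeds $su$ in modulus on a
set of measure greater than $x/2$. Thus $\pk{L_{su}>x/2}\ge\Psi(s)$ for all
$s>0$. Consequently
\begin{equation}\label{low1}
\sigma_*(x)\sqrt{\log(1/p)}\le\Q\,\sigma_*(x)\Psi^{-1}(p)\le\Q\,q_p(x/2).
\end{equation}

\step{Upper bound of $\Gamma$}
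Suppose that $\pk{L_u>x}\le1/3$. Apply Theorem \ref{TH1} to
$Y(t,\iota)=\iota X(t)-u$ on $E\times\{-1,1\}$, with a copy of $\mu$ on
each sheet. For the resulting weighting put
\[
\Lambda_S(z)=\int\iota z(t)\,\nu_S(\mathrm dt,\mathrm d\iota),\qquad
N(z)=\sup_S|\Lambda_S(z)|,\qquad z\in C(E),
\]
with $N=0$ if there is no set $S$. By \eqref{main} and symmetry,
$\pk{N(X)\le u}\ge1/3$. By \eqref{easy}, $N(z)\le2u$ implies
$\mu\{|z|>2u\}\le Cx$. Hence
\begin{equation}\label{gint}
\int_Eg(t)\,\mu(\mathrm dt)\le Cx,\qquad
g(t):=\pk{N(X)\le2u,\ X(t)>2u}.
\end{equation}
Let $V$ be the closed convex hull in $\HH$ of $0$ and the variables
$\pm3\Lambda_S(X)$, and put $\rho(t)=d(X(t),V)$. We claim that
\begin{equation}\label{glow}
g(t)\ge\tfrac1{36}\exp\big(-9u^2/\rho(t)^2\big)\quad\text{if }\rho(t)>0 .
\end{equation}
Let $\eta$ be the unit vector pointing from the nearest point of $V$ to
$X(t)$. Then
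\[
h_\eta(t)=\rho(t)+\sup_{\zeta\in V}\E[\eta\zeta]=\rho(t)+3N(h_\eta).
\]
With $s=3u/h_\eta(t)$ we get $s\le3u/\rho(t)$, $h_{s\eta}(t)=3u$ and
$N(h_{s\eta})\le u$. The event $\{N(X)\le u,\ X(t)\ge0\}$ has probability
at least $1/6$. On it, $z=X+h_{s\eta}$ satisfies $N(z)\le2u$ and $z(t)>2u$.
So \eqref{glow} follows from (a).

Since $\pk{N(X)\le u}\ge1/3$, each $\Lambda_S(X)$ has standard deviation at
most $\Q u$, and Gaussian concentration gives $\E N(X)\le\Q u$. Thus (c)
provides sets $V_n$ with $\sum_n2^{n/2}d(\zeta,V_n)\le\Q u$ for all
$\zeta\in V$. Put $T_0=\{0\}$. For $n\ge1$ form $T_n$ by replacing each
point of $V_n$ with a point of $\{X(t):t\in E\}\cup\{0\}$ that is closest
to it up to an error $4^{-n}u$. Then
$d(X(t),T_n)\le2d(X(t),V_n)+4^{-n}u$, and therefore
\[
\sum_{0\le n<k}2^{n/2}d(X(t),T_n)\le\Q_1u+5\cdot2^{k/2}\rho(t),
\qquad k\ge0 .
\]
Let $\Q_2=\Q_1+30$. If $k=k_{\Q_2u}(t)$ is finite, this bound with $k+1$ in
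place of $k$ gives $2^{(k+1)/2}\rho(t)>6u$. Hence $\rho(t)>0$ and
$2^{-2^k}\le\exp(-9u^2/\rho(t)^2)$. By \eqref{gint} and \eqref{glow},
\begin{equation}\label{low2}
\pk{L_u>x}\le1/3\quad\Longrightarrow\quad\SSS(\Q_2u)\le36\,Cx .
\end{equation}
So $\Gamma(x)\le\Q_2\,q_p(x/(36C))$. Together with \eqref{low1} this proves
the second inequality in \eqref{mmt}.
\QED

\pf{Corollary \ref{C1}}
Put $J=\sup_{S\in\CC_x}\min_SW$. Then $L(W+z)>x$ if and only if $J>-z$, so
$\B(x,E)=\E e^J$. This gives the upper bound, since $J\le R_\nu(W)$ for
every weighting of $\CC_x$.

Let $\mathcal E$ be a unit exponential variable independent of $W$. The
process $Y=W+\mathcal E-u$ is log-concave, and
\[
\pk{L(Y)>x}=\E\min(1,e^{J-u})\le e^{-u}\B(x,E).
\]
For large $u$, Theorem \ref{TH1} i) yields a weighting $\nu$ of $\CC_{Cx}$
with $\E\min(1,e^{R_\nu(W)-u})\le e^{-u}\B(x,E)$. With
$M=\max_EW\ge R_\nu(W)$ we conclude that
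\[
\mathcal P(Cx,E)\le\E e^{R_\nu(W)}\le\B(x,E)+\E[e^M;M>u].
\]
As $\E e^M<\infty$, it remains to let $u\to\infty$.
\QED

\pf{Corollary \ref{C2}}
Apply Theorem \ref{TH1} to $\iota X_i(t)-f_i(t)$ on $E\times\{-1,1\}$. We
get a closed convex set $K_i\subset C(E)$ with
$\pk{X_i\in K_i}\ge\pk{L^{(i)}\le x_i}$, on which $\mu\{|z|>f_i\}\le Cx_i$.
The closed convex hull $\widehat K_i$ of $K_i\cup(-K_i)$ is symmetric, and
$\mu\{|z|>f_i\}\le2Cx_i$ on it by \eqref{subadd}. The correlation
inequality \cite{Royen} gives
\[
\pk{X_i\in\widehat K_i\text{ for all }i}\ge\prod_i\pk{X_i\in\widehat K_i},
\]
which proves i). By the dilation inequality \cite{LO},
$\pk{X_1\notin\widehat K_1}\le2\Psi(s)$ implies
$\pk{X_1\notin\lambda\widehat K_1}\le2\Psi(\lambda s)$ for $\lambda\ge1$.
This proves ii).
\QED

\pf{Corollary \ref{C3}}
The functions $z$ with $\mu\{|z|>u\}<\infty$ for some $u$ form a Borel
linear subspace of $C(E)$. Its probability is $0$ or $1$ by the Gaussian
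zero--one law \cite{Bog}. If $\SSS(u)<\infty$ for some $u$, the probability
is positive by \eqref{up}. Conversely, if it equals $1$, then
$\pk{L_u>x}\le1/3$ for some finite $u$ and $x$, and \eqref{low2} applies.
\QED

\section{Appendix}

\pf{Lemma \ref{approx}}
Write $\mu(\mathrm dt)=g(t)\,m(\mathrm dt)$, where $m$ is a probability
measure and $g$ is finite and non-negative. Let $t_1,t_2,\dots$ be
independent with law $m$. For each $z\in C(E)$ the strong law of large
numbers gives
\[
\frac1n\sum_{i\le n}g(t_i)\,\I_0(z(t_i))\to L(z)\in[0,\infty]
\quad\text{almost surely}.
\]
By Fubini's theorem we can fix a deterministic sequence $(t_i)$ for which
this holds almost surely with $z=Y$ and with $z=Y'$. Give the point
$i\le n$ the mass $g(t_i)/n$. For all real $a$ and $G$ we have
$\I_0(a-\ve+\ve^2G)=\I_0(a)$ when $\ve>0$ is small. So $\ve_n$ can be chosen
such that, with probability at least $1-1/n$, $\I_0(Z^n_i)=\I_0(Y(t_i))$
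for all $i\le n$, and likewise for $Y'$. This proves i).

For ii), consider the measures $\varrho_n(D)=\pk{Y\in D,\ Z^n\in K_n}$ on
the Polish space $C(E)$. They are dominated by the law of $Y$ and hence
tight. Along a subsequence they converge weakly to a measure $\varrho$ of
total mass $\limsup_n\pk{Z^n\in K_n}$, which is again dominated by the law
of $Y$. Let $K$ be the support of $\varrho$. Then
$\pk{Y\in K}\ge\varrho(K)$, which is the required bound. For $y'>y$ the set
$\{L>y'\}$ is open, so by i)
\[
\varrho(L>y')\le\limsup_{n\to\infty}\pk{L(Y)>y',\ L_n(Z^n)\le y_n}=0 .
\]
Hence $K\subset\{L\le y\}$.

It remains to check that $K$ is convex. Let $z_0,z_1\in K$,
$\lambda\in(0,1)$ and $z_\lambda=(1-\lambda)z_0+\lambda z_1$. Let
$O=\{z:\max_F|z|\le\delta\}$, with $F\subset E$ compact and $\delta>0$. We
have
\[
\varrho_n(z_\lambda+O)\ge
\varrho_n(z_0+O)^{1-\lambda}\,\varrho_n(z_1+O)^{\lambda}.
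\]
For finite $F$ this follows from the log-concavity of the vector formed by
the $Y(t)$, $t\in F$, and $Z^n$. The general case follows by letting finite
sets increase to a dense subset of $F$. The right side stays away from zero
along the subsequence, because $z_0,z_1\in K$. As $O$ is closed,
$\varrho(z_\lambda+O)>0$. The sets $O$ form a base of neighborhoods of
zero, and so $z_\lambda\in K$.
\QED

\begin{thebibliography}{99}

\bibitem{AMS} R.~J. Adler, E.~Moldavskaya and G.~Samorodnitsky, On the
existence of paths between points in high level excursion sets of Gaussian
random fields, \emph{Ann. Probab.} 42 (2014), 1020--1053.

\bibitem{Berman82} S.~M. Berman, Sojourns and extremes of stationary
processes, \emph{Ann. Probab.} 10 (1982), 1--46.

\bibitem{Berman92} S.~M. Berman, \emph{Sojourns and Extremes of Stochastic
Processes}, Wadsworth \& Brooks/Cole, 1992.

\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian Measures}, American
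Mathematical Society, 1998.

\bibitem{Borell74} C.~Borell, Convex measures on locally convex spaces,
\emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{DHLM} K.~D\c{e}bicki, E.~Hashorva, P.~Liu and Z.~Michna, Sojourn
times of Gaussian related random fields, arXiv:2101.11603.

\bibitem{DHPM} K.~D\c{e}bicki, E.~Hashorva, X.~Peng and Z.~Michna,
Approximation of sojourn times of Gaussian processes, arXiv:1712.04770.

\bibitem{DLM} K.~D\c{e}bicki, P.~Liu and Z.~Michna, Sojourn times of
Gaussian processes with trend, arXiv:1810.10145.

\bibitem{Erc} E.~Ercan, Vector balancing in convex order, arXiv:2609.38228.

\bibitem{GLSW} Y.~Gordon, A.~E. Litvak, C.~Sch\"utt and E.~Werner, Uniform
estimates for order statistics and Orlicz functions, \emph{Positivity} 16
(2012), 1--28.

\bibitem{GR} H.~Gu\'erin and J.-F. Renaud, On the distribution of
cumulative Parisian ruin, \emph{Insurance Math. Econom.} 73 (2017),
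116--123.

\bibitem{HN} E.~Hashorva and S.~Novikov, High minima of Gaussian processes:
overshoots and minimizer locations, arXiv:2607.20714.

\bibitem{HST} D.~M. Hua, A.~Song and S.~Tudose, On Talagrand's convexity
conjecture, arXiv:2605.10908.

\bibitem{ISN} P.~Ievlev, T.~Shashkov and S.~Novikov, Asymptotic behavior of
path functionals for vector-valued Gaussian processes at high levels,
arXiv:2607.16502.

\bibitem{KS} A.~K.~H. Kim and R.~J. Samworth, Global rates of convergence
in log-concave density estimation, \emph{Ann. Statist.} 44 (2016),
2756--2779.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz, Gaussian measures of
dilatations of convex symmetric sets, \emph{Ann. Probab.} 27 (1999),
1922--1938.

\bibitem{LS} R.~Lata{\l}a and M.~Strzelecka, Two-sided estimates for order
statistics of log-concave random vectors, in \emph{Geometric Aspects of
Functional Analysis}, Lecture Notes in Math. 2266, Springer, 2020.

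\bibitem{LT} A.~E. Litvak and K.~Tikhomirov, Order statistics of vectors
with dependent coordinates, and the Karhunen--Lo\`eve basis,
arXiv:1609.02126.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave
functions and sampling algorithms, \emph{Random Structures Algorithms} 30
(2007), 307--358.

\bibitem{Maz} O.~Mazhar, A constructive solution to Talagrand's Gaussian
convexification problem, arXiv:2609.14832.

\bibitem{NS} A.~Nemirovski and A.~Shapiro, Convex approximations of chance
constrained programs, \emph{SIAM J. Optim.} 17 (2006), 969--996.

\bibitem{Nov} S.~M. Novikov, Sojourns of locally self-similar Gaussian
processes, arXiv:2402.03267.

\bibitem{PZ} R.~Pathak and N.~Zhivotovskiy, Gaussian width of convex sets
via integral decompositions, projections, and the distribution of intrinsic
volumes, arXiv:2603.02714.

\bibitem{Pin} I.~Pinelis, Fractional sums and integrals of $r$-concave
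tails and applications to comparison probability inequalities,
\emph{Contemp. Math.} 234 (1999), 149--168.

\bibitem{Royen} T.~Royen, A simple proof of the Gaussian correlation
conjecture extended to some multivariate gamma distributions, \emph{Far
East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{Tal87} M.~Talagrand, Regularity of Gaussian processes, \emph{Acta
Math.} 159 (1987), 99--149.

\bibitem{Tal21} M.~Talagrand, \emph{Upper and Lower Bounds for Stochastic
Processes: Decomposition Theorems}, 2nd ed., Springer, 2021.

\end{thebibliography}

\end{document}
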